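\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def \F {\mathcal{F}}
\def \C {\mathcal{C}}
\def \leq {\leqslant}
\def \geq {\geqslant}
\def \ua {^{\,\uparrow}}
\def \da {^{\,\downarrow}}
\def \ud {^{\,\updownarrow}}
\DeclareMathOperator{\supp}{supp}

\title{Minimising the number of comparable points in a grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a subset $\F$ of the grid $\{0,\ldots,k-1\}^n$, let $\F\ud$ be the set of points comparable to some point of $\F$. For $k=2$, Gowty, Horsley and Mammoliti found the minimum of $|\F\ud|$ in terms of $|\F|$, and asked for a concisely defined ordering whose initial segments attain it. We give such an ordering, and a closed formula for the minimum, for all $k$ and $n$. We then extend the result from sets of points to spaces of functions, which yields a sharp uncertainty principle on $\mathbb{Z}_p^n$ for subspaces of every dimension. We also show that, for products of chains of unequal lengths, an optimal ordering need not exist and the minimum is NP-hard to compute.
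\end{abstract}

\section{Introduction}

Fix an integer $k \geq 2$ and let $L_n=\{0,\ldots,k-1\}^n$, where $x \leq y$ means that $x_i \leq y_i$ for all $i$. For $\F \subseteq L_n$, let $\F\ua$ and $\F\da$ be the upset and the downset generated by $\F$, and put $\F\ud=\F\ua \cup \F\da$. The set $\F$ is \emph{convex} if it is the intersection of an upset and a downset. Our subject is the function
\[\Phi_k(n,m)=\min\bigl\{|\F\ud| : \F \subseteq L_n,\ |\F|=m\bigr\}.\]
When $k=2$ we identify $L_n$ with the power set of $[n]=\{1,\ldots,n\}$. This is the case solved by Gowty, Horsley and Mammoliti \cite{GHM}. Throughout the paper we write
\[N=k^n, \qquad K=k^{\lfloor n/2 \rfloor}, \qquad Q=k^{\lceil n/2 \rceil}, \qquad \kappa=Q/K \in \{1,k\}.\]
For $x \in L_n$, let
\[u(x)=\sum_{i=1}^n (k-1-x_i)k^{n-i}, \qquad d(x)=\sum_{i=1}^n x_ik^{i-1},\]
and define the \emph{weight} of $x$ to be
\[w(x)=1+\max\Bigl\{u(x)+Q\bigl\lfloor u(x)/Q\bigr\rfloor,\ \ d(x)+Q\bigl\lfloor d(x)/Q\bigr\rfloor+Q\Bigr\}.\]
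Our main result is that it is always optimal to take the lightest points.

\begin{theorem}\label{T:order}
Let $k \geq 2$ and $n \geq 1$. Distinct points of $L_n$ have distinct weights. List the points as $x^{1},\ldots,x^{N}$ in order of increasing weight. Then, for each $m \in \{1,\ldots,N\}$, the set $\F_m=\{x^1,\ldots,x^m\}$ is convex and
\[|(\F_m)\ud|=\Phi_k(n,m)=w(x^m)-m.\]
When $k=2$, the sets $\F_m$ include the families
\[\{A \subseteq [n]: [j] \subseteq A \subseteq [n-j]\} \quad\text{and}\quad \{A \subseteq [n]: A \cap [j] \neq \emptyset,\ [n]\setminus[n-j] \nsubseteq A\}\]
for each $j \in \{1,\ldots,\lfloor n/2 \rfloor\}$.
\end{theorem}

For example, when $k=2$ and $n=3$ the ordering is $1,12,2,\emptyset,3,13,23,123$ and the weights are $6,8,10,12,13,14,15,16$.

The value of $\Phi_k(n,m)$ can be found without listing any points. The \emph{van der Corput sequence} $\xi_0,\xi_1,\ldots$ is given by $\xi_i=\sum_j i_jk^{-j-1}$, where $i=\sum_j i_jk^j$ is the base $k$ expansion of $i$. Let $\gamma_c(0)<\cdots<\gamma_c(c-1)$ be its first $c$ terms, sorted.

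\begin{theorem}\label{T:formula}
Let $k \geq 2$, $n \geq 1$ and $m \in \{1,\ldots,N\}$. Let $c$ be the positive integer with $\kappa c(c-1)<m \leq \kappa c(c+1)$, and let $q=\lceil m/c \rceil$. Then
\[\Phi_k(n,m)=k^{\lfloor n/2 \rfloor}\bigl(\kappa c+q-\gamma_c(qc-m)\bigr)-m.\]
\end{theorem}

\begin{corollary}\label{C:error}
Under the same hypotheses,
\[\Phi_k(n,m)=2\sqrt{k^n(m+E)}-m \qquad\text{with}\qquad 0 \leq E \leq k(2+\log_k m),\]
where $E$ depends only on $k$, $m$ and the parity of $n$. There is an absolute constant $\varepsilon>0$ such that, for each $k$ and each parity, $E \geq \varepsilon\log m$ for infinitely many $m$.
\end{corollary}

The lower bound in Theorem~\ref{T:order} is a special case of a statement about vector spaces. Let $M$ be a $k \times k$ matrix over a field $\mathbb{F}$, with rows and columns indexed by $\{0,\ldots,k-1\}$. For $f:L_n \to \mathbb{F}$, put $\widehat{f}(y)=\sum_{x \in L_n} f(x)\prod_i M_{y_ix_i}$. For a vector space $W$ of such functions, let $\widehat{W}=\{\widehat{f}:f \in W\}$ and let $\supp W$ be the union of the supports of the members of $W$.

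\begin{theorem}\label{T:subspace}
Suppose that every square submatrix of $M$ is nonsingular. Then, for $n \geq 1$ and $m \in \{1,\ldots,N\}$,
\[\min\bigl\{|\supp W|+|\supp \widehat{W}| : \dim W=m\bigr\}=\Phi_k(n,m)+m.\]
In particular, this holds for the Fourier transform on $\mathbb{Z}_k^n$ whenever $k$ is prime.
\end{theorem}

One would like Theorems~\ref{T:order} and~\ref{T:formula} to extend to a product $L$ of chains of arbitrary sizes $k_1,\ldots,k_n \geq 2$. Our last main result shows that they do not. Define $\Phi_L(m)$ in the obvious way, and call an ordering of $L$ \emph{optimal} if $|\F\ud|=\Phi_L(|\F|)$ for each of its initial segments $\F$.

\begin{theorem}\label{T:unequal}
A product of two chains of sizes $2 \leq k_1 \leq k_2$ has an optimal ordering if and only if $k_1=2$ or $k_2 \leq k_1+1$. Furthermore, it is NP-hard to compute $\Phi_L(1)$ from $k_1,\ldots,k_n$.
\end{theorem}

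We now compare these results with earlier work. The case $k=2$ of Theorem~\ref{T:formula} gives the values found in \cite[Theorems 1.1 and 1.3]{GHM}. An optimal ordering for $k=2$ is built in \cite[Theorem 1.4]{GHM} by a recursion involving arbitrary choices, and that paper ends by asking for one with a concise definition. Theorem~\ref{T:order} answers this: its two displayed families are the families $\C_{n,n-2j}$ and $\C^*_{n,n-2j}$ that are required there to be initial segments. The bound $\Phi_2(n,m) \geq 2\sqrt{2^nm}-m$ is equivalent to an inequality of Seymour \cite{Sey} and also appears in \cite{BKMW,GHM}. Its error is shown in \cite{GHM} to be at most $\sqrt{2^n}$. Corollary~\ref{C:error} reduces this to $O(\sqrt{2^n/m}\,\log 2m)$, and shows that this order is attained.

The problem for general $k$ predates \cite{GHM}. Ahlswede and Khachatrian \cite{AK} studied the growth of $k^n-\Phi_k(n,m)$ and the pairs of mutually incomparable sets that attain it. We have not had access to their full text, but as we recall it they obtain the recursion
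\begin{equation}\label{E:recursion}
\Phi_k(n,m)=k\,\Phi_k(n-2,m)+(k-1)m \qquad\text{for } m \leq k^{n-2}.
\end{equation}
We claim no priority for \eqref{E:recursion}, which can be read off from Theorem~\ref{T:formula}, or for particular values of $\Phi_k$. To our knowledge, neither a formula for all $m$ nor an optimal ordering was known for $k \geq 3$. The approach of \cite{GHM} is to combine \eqref{E:recursion} with a duality between small and large sets. In general that reaches only $m \leq k^{n-2}$ and $m \geq (k-1)^2k^{n-2}$, so it settles the problem only when $k=2$.

We start instead from a theorem of Daykin, Kleitman and West \cite{DKW}, already cited in \cite{AK}, which gives the largest intersection of an upset and a downset of given sizes. The main new step, Lemma~\ref{L:balance}, finds the best way to divide a given total between these two sizes.

Theorem~\ref{T:subspace} connects the problem with uncertainty principles. For the Fourier transform, its case $m=n=1$ is Tao's inequality $|\supp f|+|\supp\widehat{f}| \geq p+1$ on $\mathbb{Z}_p$ \cite{Tao}. Its case $m=1$ follows from a theorem of Meshulam \cite{Mes}, whose inductive argument we adapt.

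Section~\ref{S:prelim} contains some counting lemmas, and Section~\ref{S:comp} treats the theorem of Daykin, Kleitman and West. The results above are proved, in order, in Sections~\ref{S:order}--\ref{S:unequal}. In Section~\ref{S:CS} we find the correct leading constant in a bound of Behague, Kuperus, Morrison and Wright \cite{BKMW} on cross-Sperner families. Section~\ref{S:conc} records what remains open.

\section{Preliminaries}\label{S:prelim}

We allow $n=0$, in which case $L_n$ is a single point. Both $u$ and $d$ are bijections from $L_n$ to $\{0,\ldots,N-1\}$, with $u$ order reversing and $d$ order preserving. So, for $a,b \in \{0,\ldots,N\}$,
\[U_a=\{x \in L_n: u(x)<a\} \qquad\text{and}\qquad D_b=\{x \in L_n: d(x)<b\}\]
are an upset of size $a$ and a downset of size $b$. Let $H_n(a,b)=|U_a \cap D_b|$, and omit the subscript when it is clear. We use the symbols $u$, $d$, $U_a$ and $D_b$ in every dimension.

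\begin{lemma}\label{L:basic}
Let $a,b \in \{0,\ldots,N\}$. Then
\begin{itemize}
\item[\textup{(i)}] $H(a,b)=H(b,a)$;
\item[\textup{(ii)}] $H(N-a,N-b)=N-a-b+H(a,b)$;
\item[\textup{(iii)}] $\lfloor b/K \rfloor \leq H(a+Q,b)-H(a,b) \leq \lceil b/K \rceil$ if $a+Q \leq N$.
\end{itemize}
\end{lemma}

\begin{proof}
The involution $x \mapsto (k-1-x_n,\ldots,k-1-x_1)$ interchanges $u$ and $d$, which gives (i). The involution $x \mapsto (k-1-x_1,\ldots,k-1-x_n)$ maps $U_{N-a} \cap D_{N-b}$ onto the complement of $U_a \cup D_b$, which gives (ii). For (iii), note that each of $u(x) \bmod Q$ and $\lfloor d(x)/K \rfloor$ encodes the last $\lceil n/2 \rceil$ coordinates of $x$ bijectively. Thus, on the $Q$ points of $U_{a+Q} \setminus U_a$, the function $\lfloor d(x)/K \rfloor$ takes each value in $\{0,\ldots,Q-1\}$ once.
\end{proof}

Next we express $H_n$ in terms of a grid of half the dimension. Let $\nu=\lfloor n/2 \rfloor$, so that $|L_\nu|=K$. For $0 \leq i<K$, let $\phi_i=d(y)$, where $y$ is the point of $L_\nu$ with $u(y)=i$. By the first involution above, the point $z \in L_\nu$ with $d(z)=i$ has $u(z)=\phi_i$. For an integer $s \geq 0$, let $e_i(s)$ be the number of elements of $\{0,\ldots,s-1\}$ congruent to $\phi_i$ modulo $K$, and let
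\[G(c,s)=\sum_{0 \leq i<c}e_i(s) \qquad\text{for } 0 \leq c \leq K.\]
We will often use the identities $e_i(s+K)=e_i(s)+1$ and $G(c,s+K)=G(c,s)+c$.

\begin{lemma}\label{L:split}
We have $H(Qc,b)=G(c,b)$ for $0 \leq c \leq K$ and $0 \leq b \leq N$. Furthermore, for $0 \leq \alpha,\beta<K$ and $0 \leq r,s \leq Q$,
\begin{equation}\label{E:split}
H(Q\alpha+r,Q\beta+s)=\kappa\alpha\beta+G(\beta,r)+G(\alpha,s)+\max\{0,\,e_\beta(r)+e_\alpha(s)-\kappa\}.
\end{equation}
\end{lemma}

\begin{proof}
Write $x \in L_n$ as $(y,\ell,z)$ with $y,z \in L_\nu$ and $0 \leq \ell<\kappa$. Here $\ell$ is the middle coordinate if $n$ is odd and is a dummy zero if $n$ is even. Then
\[u(x)=Qu(y)+K(\kappa-1-\ell)+u(z), \qquad d(x)=Qd(z)+K\ell+d(y).\]
So $x \in U_{Qc}$ exactly when $u(y)<c$. For fixed $y$, the values of $d(x)$ are the elements of $\{0,\ldots,N-1\}$ congruent to $d(y)$ modulo $K$. This proves the first claim.

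Each point counted on the left of \eqref{E:split} has $u(y) \leq \alpha$ and $d(z) \leq \beta$. All $\kappa\alpha\beta$ points for which both inequalities are strict are counted. If $u(y)=\alpha$ and $d(z)=i<\beta$, then $e_i(r)$ values of $\ell$ are allowed. If $u(y)=i<\alpha$ and $d(z)=\beta$, then $e_i(s)$ values are allowed. Finally, if $u(y)=\alpha$ and $d(z)=\beta$, then $\ell$ must be among the greatest $e_\beta(r)$ and among the least $e_\alpha(s)$ of its $\kappa$ possible values.
\end{proof}

\section{Compression}\label{S:comp}

The following lemma is due to Daykin, Kleitman and West \cite{DKW}, who state it in terms of two downsets. We include a proof, by standard compression methods, for completeness. A \emph{slice} of a subset of $L_n$ is the subset of $L_{n-1}$ obtained by fixing the value of one coordinate.

\begin{lemma}\label{L:DKW}
If $U$ is an upset and $D$ is a downset in $L_n$, then $|U \cap D| \leq H_n(|U|,|D|)$.
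\end{lemma}

\begin{proof}
Call the ordering of $L_n$ by decreasing $u$ \emph{lex}, and the ordering by increasing $d$ \emph{colex}. Both extend the partial order, and reversing the coordinates interchanges them. Putting $X=L_n \setminus U$ and $Y=D$, we must show that, among downsets $X$ and $Y$ of given sizes, $|X \cap Y|$ is least when $X$ and $Y$ are initial segments of lex and colex respectively. We use induction on $n$, the cases $n \leq 1$ being trivial.

Among the minimising pairs, choose one for which the lex positions of the points of $X$ and the colex positions of the points of $Y$ have the least total. We claim that
\begin{equation}\label{E:claim}
\text{if $x \in X$, $y \in Y \setminus X$ and $y$ precedes $x$ in lex, then $x \in Y$.}
\end{equation}
This suffices. Indeed, if $X$ were not an initial segment of lex, we could exchange its last point $x$ for the first point $y$ outside it. The result is a downset, $|X \cap Y|$ does not increase by \eqref{E:claim}, and the total decreases, a contradiction. By symmetry, $Y$ is an initial segment of colex. To prove \eqref{E:claim}, let $x$ and $y$ satisfy its hypotheses.\smallskip

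\noindent\textbf{Case 1.} Suppose that $n=2$. On each diagonal $z_1+z_2=j$, move the points of $X$ to the end where $z_1$ is least and the points of $Y$ to the other end. This does not increase $|X \cap Y|$. It also preserves downsets. To see this, note that $p \geq 1$ points of diagonal $j$ lie above at least $\min\{p,j\}$ points of diagonal $j-1$ if $1 \leq j<k$, and above at least $p+1$ if $j \geq k$. For a segment at one end, the points below form a segment of exactly this size at the same end. So, by our choice of $X$ and $Y$, this operation changes neither of them.

Since $y \nleq x$, we have $y_1<x_1$ and $y_2>x_2$. If $y_1+y_2 \leq x_1+x_2$, then $(x_1+x_2-y_2,y_2)$ is a point of $X$ that is at least $y$, which is impossible. So $y_1+y_2>x_1+x_2$. Then $(x_1,y_1+y_2-x_1)$ is a point of $Y$ above $x$, and hence $x \in Y$.\smallskip

\noindent\textbf{Case 2.} Suppose that $n \geq 3$. Fix a direction, and replace each slice of $X$ and of $Y$ in that direction by the initial segment of the same size of lex and colex respectively. This gives downsets and, by induction, does not increase $|X \cap Y|$. So all slices, in all directions, are already initial segments. It follows that $x$ and $y$ differ in every coordinate, and in particular $y_1<x_1$.

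Suppose that $y_i<x_i$ for some $i \geq 2$. Lowering the $i$th coordinate of $x$ to $y_i$ gives a point of $X$ that follows $y$ in lex and shares a slice with it. This forces $y \in X$, a contradiction. Hence $x_i<y_i$ for all $i \geq 2$, and so $x$ precedes $y$ in colex. If $x \notin Y$, then the same argument applied to $Y$ gives $y_i<x_i$ for all $i \leq n-1$. These conclusions conflict at $i=2$, so $x \in Y$.
\end{proof}

Applying Lemma~\ref{L:DKW} in dimension $\nu+1$ gives the property of $G$ that we need.

\begin{lemma}\label{L:super}
For $0 \leq c \leq K$ and integers $r,s \geq 0$, we have $G(c,r)+G(c,s) \leq G(c,r+s)$. The inequality is strict if $c<K$, $\phi_c<\min\{r,s\}$ and $r+s \leq K$.
\end{lemma}

\begin{proof}
Adding $K$ to $r$ or $s$ adds $c$ to both sides, so we may assume that $r \leq s \leq K$. Write the points of $L_{\nu+1}$ as $(y,\ell)$ with $y \in L_\nu$ and $0 \leq \ell<k$. Then $u(y,\ell)=ku(y)+k-1-\ell$ and $d(y,\ell)=K\ell+d(y)$. Let $D \subseteq L_{\nu+1}$ be the downset whose slices for $\ell=0,\ldots,k-1$ are $L_\nu,\ldots,L_\nu,D_s,D_r$. It has size $b=(k-2)K+r+s$. Since $U_{kc}=\{(y,\ell):u(y)<c\}$, we have
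\[|U_{kc} \cap D|=(k-2)c+G(c,r)+G(c,s), \qquad |U_{kc} \cap D_b|=G(c,b)=(k-2)c+G(c,r+s).\]
So the inequality follows from Lemma~\ref{L:DKW}. The upset $U_{kc+1}$ has one further point, namely $(y,k-1)$ with $u(y)=c$. Under the additional hypotheses this point lies in $D$ but not in $D_b$. Applying Lemma~\ref{L:DKW} to $U_{kc+1}$ and $D$ then gives strict inequality.
\end{proof}

\section{Proof of Theorem~\ref{T:order}}\label{S:order}

Call a pair $(a,b) \in \{0,\ldots,N\}^2$ \emph{balanced} if $|a-b| \leq Q$ and at least one of $a$ and $b$ is a multiple of $Q$. The balanced pairs with sum $t$ are those with entries $Qc$ and $t-Qc$, where $|t-2Qc| \leq Q$. So, for each $t \in \{0,\ldots,2N\}$, there is exactly one up to the order of its entries. By Lemma~\ref{L:basic}(i), we may define $h(t)$ to be the value of $H$ at such a pair.

\begin{lemma}\label{L:balance}
For all $a,b \in \{0,\ldots,N\}$, we have $H(a,b) \leq h(a+b)$.
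\end{lemma}

\begin{proof}
We may assume that $(a,b)$ maximises $H$ among the pairs with its sum, that $|a-b|$ is least subject to this, and that $a \geq b$. We may also assume that $(a,b)$ is not balanced.

Suppose that the interval $[b,a-Q]$ contains a multiple of $Q$. Then $a-b>Q$, because $(a,b)$ is not balanced. Since $K$ divides $Q$, parts (i) and (iii) of Lemma~\ref{L:basic} give
\[H(a-Q,b+Q) \geq H(a-Q,b)+\Bigl\lfloor \frac{a-Q}{K} \Bigr\rfloor \geq H(a-Q,b)+\Bigl\lceil \frac{b}{K} \Bigr\rceil \geq H(a,b).\]
As $|a-b-2Q|<a-b$, this contradicts our choice. So $[b,a-Q]$ contains no multiple of $Q$. Since $(a,b)$ is not balanced, it follows that neither $a$ nor $b$ is a multiple of $Q$. Thus $a=Q\alpha+r$ and $b=Q\beta+s$, where $0<r,s<Q$, $0 \leq \alpha,\beta<K$ and $\alpha \in \{\beta,\beta+1\}$. Let $\eta$ denote the last term of \eqref{E:split}.\smallskip

\noindent\textbf{Case 1.} Suppose that $\alpha=\beta+1$. Since $e_\alpha(s) \leq \kappa$, we have $\eta \leq e_\beta(r)$, and so $G(\beta,r)+\eta \leq G(\alpha,r)$. By Lemmas~\ref{L:split} and~\ref{L:super},
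\[H(a,b) \leq \kappa\alpha\beta+G(\alpha,r)+G(\alpha,s) \leq G(\alpha,Q\beta+r+s)=H(Q\alpha,Q\beta+r+s).\]
The last pair is balanced and has sum $a+b$, as required.\smallskip

\noindent\textbf{Case 2.} Suppose that $\alpha=\beta$. We prove the inequality for every pair of this form. The map $(a,b) \mapsto (N-a,N-b)$ preserves this form, preserves balanced pairs, and replaces $r+s$ by $2Q-r-s$. So, by Lemma~\ref{L:basic}(ii), we may assume that $r+s \leq Q$. Then $(Q\alpha,Q\alpha+r+s)$ is balanced, and by Lemma~\ref{L:split} it suffices to show that
\begin{equation}\label{E:diag}
G(\alpha,r)+G(\alpha,s)+\eta \leq G(\alpha,r+s).
\end{equation}
If $\eta=0$ this is Lemma~\ref{L:super}, so suppose that $\eta>0$. Write $r=Kr_1+r_0$ and $s=Ks_1+s_0$ with $0 \leq r_0,s_0<K$. Then
\[\eta=r_1+s_1-\kappa+e_\alpha(r_0)+e_\alpha(s_0), \qquad\text{where } e_\alpha(r_0),e_\alpha(s_0) \in \{0,1\}.\]
Now $r_1+s_1 \leq \kappa$, and equality would give $r_0=s_0=0$ and $\eta=0$. So we must have $r_1+s_1=\kappa-1$ and $e_\alpha(r_0)=e_\alpha(s_0)=\eta=1$. Thus $r_0+s_0 \leq K$ and $\phi_\alpha<\min\{r_0,s_0\}$. The strict case of Lemma~\ref{L:super} gives $G(\alpha,r_0)+G(\alpha,s_0)+1 \leq G(\alpha,r_0+s_0)$, and adding $\alpha(r_1+s_1)$ to both sides yields \eqref{E:diag}.
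\end{proof}

It remains to observe that balanced pairs can be chosen to increase with their sum.

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{T:order}.}}]
Colour each integer $i \geq 0$ red if $\lfloor i/Q \rfloor$ is even and blue otherwise. In increasing order, the red integers are $j+Q\lfloor j/Q \rfloor$ and the blue integers are $j+Q\lfloor j/Q \rfloor+Q$, for $j=0,1,\ldots$. So $w(x)-1$ determines $u(x)$ if it is red and $d(x)$ if it is blue. Hence $w$ is injective.

For $0 \leq t \leq 2N$, let $a_t$ and $b_t$ be the numbers of red and blue integers less than $t$. Then $(a_t,b_t)$ is a balanced pair with sum $t$, and
\begin{equation}\label{E:level}
\{x \in L_n:w(x) \leq t\}=U_{a_t} \cap D_{b_t}.
\end{equation}
So exactly $h(t)$ points have weight at most $t$. By Lemma~\ref{L:balance}, for $1 \leq m \leq N$,
\begin{equation}\label{E:key}
H(a,b) \geq m \quad\text{implies}\quad a+b \geq w(x^m).
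\end{equation}

Taking $t=w(x^m)$ in \eqref{E:level} shows that $\F_m$ is convex and that $|(\F_m)\ud| \leq |U_{a_t} \cup D_{b_t}|=w(x^m)-m$. Conversely, let $\F$ be any set of $m$ points and let $m'=|\F\ua \cap \F\da| \geq m$. By Lemma~\ref{L:DKW} and \eqref{E:key},
\[|\F\ud|=|\F\ua|+|\F\da|-m' \geq w(x^{m'})-m' \geq w(x^m)-m,\]
where the last step holds because the weights are distinct integers.

Finally, when $k=2$ the two families in the statement are $U_a \cap D_a$ for $a=2^{n-j}$ and $a=2^n-2^{n-j}$. Both values of $a$ are multiples of $Q$, so these families are given by \eqref{E:level} with $t=2a$.
\end{proof}

\section{Proof of Theorem~\ref{T:formula} and Corollary~\ref{C:error}}\label{S:formula}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{T:formula}.}}]
Since $m \leq \kappa K^2$, we have $c \leq K$. Let $s$ be least such that $G(c,s)=m$. We have $G(c,Q(c \pm 1))=\kappa c(c \pm 1)$ and $G(K,N)=N$, so
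\begin{equation}\label{E:range}
Q(c-1)<s \leq \min\{Q(c+1),N\}.
\end{equation}
Thus $(Qc,s-1)$ and $(Qc,s)$ are balanced, and Lemma~\ref{L:split} gives $h(Qc+s-1)<m=h(Qc+s)$. Therefore $\Phi_k(n,m)+m=w(x^m)=Qc+s$.

If $y \in L_\nu$ and $u(y)=i$, then $K\xi_i=\sum_{j=1}^{\nu}(k-1-y_j)k^{j-1}=K-1-\phi_i$. So $s$ is the $m$th smallest of the numbers $K(l-\xi_i)$, where $l$ is a positive integer and $0 \leq i<c$. The $(qc)$th of these is $Kq$ and, more generally, the $(qc-j)$th is $K(q-\gamma_c(j))$ for $0 \leq j<c$. Hence $s=K(q-\gamma_c(qc-m))$, and the result follows.
\end{proof}

The formula is quick to evaluate. Among $\xi_0,\ldots,\xi_{c-1}$, those with leading digit $\ell$ are the numbers $(\ell+\xi_i)/k$ with $i<c_\ell$, where $c_\ell=\lceil (c-\ell)/k \rceil$. So $\gamma_c(c_0+\cdots+c_{\ell-1}+j)=(\ell+\gamma_{c_\ell}(j))/k$ for $0 \leq j<c_\ell$. This recursion reaches $\gamma_1(0)=0$ within $\lceil \log_k c \rceil \leq n/2$ steps.

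For the corollary we use a theorem of Schmidt \cite{Sch}. It states that there is an absolute constant $\varepsilon_0>0$ such that every sequence $\xi_0,\xi_1,\ldots$ in $[0,1)$ satisfies
\begin{equation}\label{E:Schmidt}
\sup_{0 \leq \theta \leq 1}\Bigl|\,|\{i<c:\xi_i<\theta\}|-c\theta\,\Bigr| \geq \varepsilon_0\log c \qquad\text{for infinitely many $c$.}
\end{equation}

\begin{proof}[\textbf{\textup{Proof of Corollary~\ref{C:error}.}}]
Keep the notation of the previous proof. Then
\[E=\frac{(Qc+s)^2}{4N}-m=\Bigl(\frac{cs}{K}-m\Bigr)+\frac{(s-Qc)^2}{4N}.\]
By Theorem~\ref{T:formula}, this depends only on $k$, $m$ and $\kappa$. The second summand lies in $[0,\kappa/4]$ by \eqref{E:range}. The first is nonnegative, because $Km=KG(c,s) \leq G(c,Ks)=cs$ by Lemma~\ref{L:super}.

The base $k$ expansion of $c$ partitions $\{0,\ldots,c-1\}$ into at most $(k-1)(1+\log_k c)$ intervals of the form $\{lk^j,\ldots,(l+1)k^j-1\}$. As $i$ runs over such an interval, $\phi_i$ runs over the elements of $\{0,\ldots,K-1\}$ in one residue class modulo $K/k^j$. So the interval contributes more than $k^js/K-1$ to $G(c,s)$. Hence $cs/K-m \leq (k-1)(1+\log_k c)$. The upper bound on $E$ follows, since $c \leq m$.

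For the last claim, fix $c$ and take $n$ large with the given parity. Every $j \in \{0,\ldots,c-1\}$ equals $qc-m$ for some $m$ with $\kappa c(c-1)<m \leq \kappa c(c+1)$, and for this $m$ we have
\[E \geq \frac{cs}{K}-m=j-c\gamma_c(j) \geq 0.\]
The supremum in \eqref{E:Schmidt} is at most $1+\max_j|j-c\gamma_c(j)|$, and $m \leq c^3$ once $c$ is large. So the claim holds with $\varepsilon=\varepsilon_0/4$.
\end{proof}

\section{Proof of Theorem~\ref{T:subspace}}\label{S:subspace}

In this section every square submatrix of $M$ is nonsingular. For the Fourier matrix $(e^{2\pi\mathrm{i}jl/k})_{j,l}$ with $k$ prime, this is a theorem of Chebotar\"ev (see \cite{Tao}). The hypothesis implies that
\begin{equation}\label{E:one}
|\supp v|+|\supp Mv| \geq k+1 \qquad\text{for every nonzero } v \in \mathbb{F}^k,
\end{equation}
since otherwise $Mv$ has at least $|\supp v|$ zero entries and these yield a singular square submatrix. We first extend Lemma~\ref{L:DKW} to subspaces.

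\begin{lemma}\label{L:dim}
Every vector space $W$ of functions $L_n \to \mathbb{F}$ satisfies $\dim W \leq H_n(|\supp W|,|\supp\widehat{W}|)$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $X=\supp W$ and $Y=\supp\widehat{W}$. Write $f_i=f(i,\cdot)$ and $X_i=\{x \in L_{n-1}:(i,x) \in X\}$. List $0,\ldots,k-1$ as $i_0,\ldots,i_{k-1}$ so that the numbers $a_j=|X_{i_j}|$ are nondecreasing. For $0 \leq j<k$, define
\begin{align*}
W_j&=\{f_{i_j}: f \in W \text{ and } f_{i_l}=0 \text{ for all } l<j\},\\
Y_j&=\{y \in L_{n-1}:(i,y) \in Y \text{ for more than $j$ values of $i$}\}.
\end{align*}
Then $\dim W=\sum_j\dim W_j$. The numbers $b_j=|Y_j|$ are nonincreasing and have sum $|Y|$.

Clearly $\supp W_j \subseteq X_{i_j}$. We claim that $\supp\widehat{W_j} \subseteq Y_j$. Take $f \in W$ with $f_{i_l}=0$ for all $l<j$, and take $y$ with $\widehat{f_{i_j}}(y) \neq 0$. The vector $v$ with entries $v_i=\widehat{f_i}(y)$ is nonzero and has at most $k-j$ nonzero entries. By \eqref{E:one}, the vector $Mv=\widehat{f}(\cdot,y)$ has more than $j$ nonzero entries. So $y \in Y_j$, as claimed.

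By induction, $\dim W \leq \sum_j H_{n-1}(a_j,b_j)$. This sum equals $|U \cap D|$, where $U$ and $D$ are the subsets of $L_n$ whose slices at $x_1=j$ are $U_{a_j}$ and $D_{b_j}$. Here $U$ is an upset of size $|X|$ and $D$ is a downset of size $|Y|$, so Lemma~\ref{L:DKW} completes the proof.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{T:subspace}.}}]
By Lemma~\ref{L:dim} and \eqref{E:key}, the minimum is at least $w(x^m)=\Phi_k(n,m)+m$.

For each $j \in \{0,\ldots,k-1\}$ there is a nonzero vector $v^j$ supported in $\{j,\ldots,k-1\}$ such that $Mv^j$ is supported in $\{0,\ldots,j\}$, because this imposes $k-j-1$ linear conditions on $k-j$ unknowns. By \eqref{E:one}, the $j$th entry of $v^j$ is nonzero, so these vectors form a basis. Hence the functions $f^x=v^{x_1} \otimes \cdots \otimes v^{x_n}$, for $x \in L_n$, are linearly independent. Moreover, $f^x$ is supported in $\{x\}\ua$ and its transform is supported in $\{x\}\da$. So the span $W$ of $\{f^x:x \in \F_m\}$ has dimension $m$ and, by \eqref{E:level},
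\[|\supp W|+|\supp\widehat{W}| \leq |(\F_m)\ua|+|(\F_m)\da| \leq w(x^m).\qedhere\]
\end{proof}

\section{Proof of Theorem~\ref{T:unequal}}\label{S:unequal}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{T:unequal}.}}]
First let $L=\{0,\ldots,k_1-1\} \times \{0,\ldots,k_2-1\}$. Say that a nonempty set $\F \subseteq L$ has \emph{type} $(a,b)$ if its points have $a$ distinct first coordinates and $b$ distinct second coordinates. Then $|\F| \leq ab$. Points that share a coordinate are comparable, so at most $(k_1-a)(k_2-b)$ points lie outside $\F\ud$. The rectangle $R(a,b)=\{x \in L:x_1 \geq k_1-a,\ x_2<b\}$ attains both bounds. Therefore, for $m \geq 1$,
\begin{equation}\label{E:two}
k_1k_2-\Phi_L(m)=\max\{(k_1-a)(k_2-b): 1 \leq a \leq k_1,\ 1 \leq b \leq k_2,\ ab \geq m\}.
\end{equation}

If $k_1=2$, then any ordering that has $R(1,1),\ldots,R(1,k_2)$ as initial segments is optimal. If $k_2 \leq k_1+1$, then $(\lfloor t/2 \rfloor,\lceil t/2 \rceil)$ maximises both $ab$ and $(k_1-a)(k_2-b)$ subject to $a+b=t$. So any ordering that has the rectangles $R(\lfloor t/2 \rfloor,\lceil t/2 \rceil)$, for $2 \leq t \leq k_1+k_2$, as initial segments is optimal.

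Now let $k_1 \geq 3$ and $k_2 \geq k_1+2$, and suppose that there is an optimal ordering. Since $(k_1-1)(k_2-3)$ exceeds both $(k_1-2)(k_2-2)$ and $(k_1-3)(k_2-1)$, its first three points form a set of type $(1,3)$. Let $m \geq 3$ be greatest such that the first $m$ points form a set of type $(1,m)$. The first $m+1$ points then form a set of type $(2,b)$ with $b \geq m$. But $2(m-1) \geq m+1$ and $(k_1-2)(k_2-m+1)>(k_1-2)(k_2-b)$. By \eqref{E:two}, this contradicts optimality.

Finally, let $L$ be any product of chains. Each $x \in L$ satisfies
\[|\{x\}\ua|\,|\{x\}\da|=\prod_{i=1}^n(k_i-x_i)(x_i+1) \geq |L|,\]
with equality exactly when $x_i \in \{0,k_i-1\}$ for all $i$. By the inequality of arithmetic and geometric means, $\Phi_L(1)=2\sqrt{|L|}-1$ if and only if $k_1,\ldots,k_n$ can be divided into two groups with equal products. Deciding this is the \textsc{Product Partition} problem, which is NP-complete \cite{Ng}.
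\end{proof}

\section{Cross-Sperner families}\label{S:CS}

Families $\F_1,\ldots,\F_r$ are \emph{cross-Sperner} if members of different families are always incomparable. Theorem~\ref{T:formula} gives all the possible sizes of cross-Sperner pairs in $L_n$, since a pair of sizes $m$ and $m'$ exists exactly when $m' \leq k^n-\Phi_k(n,m)$.

Now let $k=2$, and let $\sigma(n,r)$ be the greatest total size of $r$ nonempty cross-Sperner families of subsets of $[n]$. Gerbner et al.\ \cite{Ger} asked about this quantity. Behague et al.\ \cite{BKMW} proved that, for $r \geq 2$ and $n \geq 2r$,
\begin{equation}\label{E:BKMW}
2^n-\tfrac{3}{\sqrt{2}}\sqrt{2^nr}+2(r-1) \leq \sigma(n,r) \leq 2^n-2\sqrt{2^n(r-1)}+2(r-1).
\end{equation}
They improved the constant $3/\sqrt{2}$ to $2$ when $r$ is a power of $2$ and $n-\log_2r$ is even. Taking the product of their construction with its mirror image lets us keep the upset and the downset close in size, as in Lemma~\ref{L:balance}. This shows that $2$ is the correct constant in all cases.

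\begin{theorem}
For $r \geq 2$ and $n \geq 2r$, we have $\sigma(n,r) \geq 2^n-(2\sqrt{r-1}+5)\sqrt{2^n}$. Hence, uniformly in this range, $\sigma(n,r)=2^n-(2\sqrt{r}+O(1))\sqrt{2^n}$.
\end{theorem}

\begin{proof}
Let $m=r-1$, $S=[\lfloor n/2 \rfloor]$ and $T=[n] \setminus S$. Choose $I \subseteq S$ and $J \subseteq T$ with $|I|=\lceil\sqrt{m/\kappa}\,\rceil$ and $|J|=\lceil\sqrt{\kappa m}\,\rceil$. This is possible because both numbers are at most $r$. Let $\F$ consist of any $m$ of the sets $(S \setminus \{i\}) \cup \{j\}$ with $i \in I$ and $j \in J$. Then $\F$ is an antichain. A set in $\F\ua$ has at most $|I|+1$ possible intersections with $S$, and a set in $\F\da$ has at most $|J|+1$ possible intersections with $T$. So
\[|\F\ud| \leq (|I|+1)Q+(|J|+1)K \leq \bigl(2\sqrt{m}+2\sqrt{\kappa}+2/\sqrt{\kappa}\bigr)\sqrt{2^n} \leq (2\sqrt{m}+5)\sqrt{2^n}.\]
Make each member of $\F$ a family on its own, and let the last family consist of all sets outside $\F\ud$. The last family is nonempty because it contains $T$. This proves the first claim, and the second follows from the upper bound in \eqref{E:BKMW}.
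\end{proof}

\section{Conclusion}\label{S:conc}

We have not determined $\Phi_L(m)$ for products of three or more chains of unequal sizes. Theorem~\ref{T:unequal} rules out an optimal ordering in general and, unless $\mathrm{P}=\mathrm{NP}$, an efficiently computable formula. It may still be true that, for each $L$ and $m$, the minimum is attained by the intersection of a final segment of lex with an initial segment of colex, for some order of the coordinates depending on $m$. This holds for two chains by \eqref{E:two}. The proof of Lemma~\ref{L:DKW} does not extend, because different slices may favour different orders of the coordinates. We have also not classified the sets $\F \subseteq L_n$ with $|\F\ud|=\Phi_k(n,|\F|)$, which are far from unique even for $k=2$ \cite{GHM}.

\end{document}
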